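# The Göttsche threshold via the square of the conductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleiman and Shende proved that on a rational surface the Severi variety of curves of cogenus $\delta$ has the degree predicted by Göttsche's universal polynomial, provided three loci have codimension greater than $\delta$. We give a short, elementary proof of their theorem in full. The key observation is that a reduced curve of cogenus $\delta$ contains exactly one limit of $\delta$ double points, namely the subscheme defined by the square of its conductor. Curves of smaller cogenus contain none. The degree is therefore a single top Chern number.

## 1. Introduction

Let $S$ be a smooth connected projective complex surface with canonical class $K$. Let $L$ be a line bundle, put $r=\dim|L|$, and fix $\delta\ge0$. We write $\ell$ for length and set $\dim\emptyset=-1$.

For a reduced curve $C\subset S$, let $n\colon\tilde C\to C\subset S$ be the normalization. The *cogenus* of $C$ is $\delta(C)=\ell(n_*\mathcal O_{\tilde C}/\mathcal O_C)$. The curve is *immersed* if $dn$ vanishes nowhere, that is, if all its branches are smooth. Let
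$$|L|^\delta_+\subset\Sigma\subset|L|^\delta$$
be the loci of $\delta$-nodal curves, of immersed curves of cogenus $\delta$, and of all reduced curves of cogenus $\delta$. Loci carry their reduced structure, and the degree of a locus is the degree of its closure.

Göttsche's polynomial $G_\delta(S,L)$ is the universal polynomial in $L^2$, $L\cdot K$, $K^2$, $c_2(S)$ that equals $\deg|L|^\delta_+$ for sufficiently ample $L$ (see [G], [T], [KST]). We use only this defining property, in the following form: for any $L$ and any very ample $H$,
$$G_\delta(S,L\otimes H^k)=\deg|L\otimes H^k|^\delta_+\qquad\text{for }k\gg0.\tag{1}$$

**Theorem A** (Kleiman–Shende [KS, Thm. 1]). *Assume $S$ is rational. Let $V\subset|L|$ be a closed subset containing every $D\in|L|$ such that*

1. *$D$ is nonreduced, or*
2. *$D$ has a component $D_1$ with $-K\cdot D_1\le0$, or*
3. *$D$ has a nonimmersed component $D_1$ with $-K\cdot D_1=1$.*

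*Then the closure of $|L|^\delta\setminus V$ has codimension $\delta$ at all its points, and its sublocus of immersed curves is open and dense, and is smooth off $V$. If moreover $\operatorname{codim}V>\delta$, then $|L|^\delta$ has codimension $\delta$ at all its points, and $\deg|L|^\delta=G_\delta(S,L)$.*

As in the proof in [KS], the closure is taken in $|L|^\delta$. One may equally take it in $|L|$, provided "immersed curves" means members of $\Sigma$.

### Previous work

Göttsche [G, Prop. 5.2] expressed $\deg|L|_+^\delta$ as a Chern number when $L$ is $(5\delta-1)$-very ample ($5$-very ample if $\delta=1$). Tzeng [T], and later Rennemo [R], proved that this number is a universal polynomial. Kool, Shende and Thomas [KST] reached all $\delta$-very ample $L$ by a different method, based on Euler characteristics of relative Hilbert schemes. See [BD] for a recent account of both methods. For plane curves of degree $d$, Block [B] proved polynomiality combinatorially for $d\ge\delta$, and in Göttsche's conjectured range $d\ge\delta/2+1$ when $\delta\le14$.

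The only proof of Theorem A that I know is that of [KS], which extends the method of [KST]. It uses:

- versal deformations, and the Diaz–Harris description of the tangent cones to the equigeneric and equiclassical strata;
- smoothness of relative Hilbert schemes, through work of Shende and of Fantechi–Göttsche–van Straten;
- the Pandharipande–Thomas vanishing theorem for BPS numbers;
- results of Beauville and Shende showing that an immersed curve contributes $1$;
- the Ellingsrud–Göttsche–Lehn theorem on tautological integrals.

Tyomkin's appendix to [KS] gives a second approach to the geometry of $|L|^\delta$, but not to its degree.

### What is new

The proof below uses none of these five tools. Instead we show that Göttsche's original Chern number already computes $\deg|L|^\delta$ in the whole range of Theorem A.

Let $S^{[m]}$ be the Hilbert scheme of $m$ points. Let $W=W_\delta\subset S^{[\delta]}\times S^{[3\delta]}$ be the reduced closure of
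$$\{(Y,Z):\ Y\text{ is reduced and }I_Z=I_Y^2\}.$$
It is an integral projective variety of dimension $2\delta$. This is the variety of [G, §5], except that we also remember $Y$. Consider the incidence scheme and its projection
$$X=\{(Y,Z,D)\in W\times|L|:\ Z\subset D\},\qquad \pi\colon X\to|L|.$$
Let $U\subset|L|$ be the union of $\Sigma$ and the set of reduced curves of cogenus less than $\delta$.

**Theorem B.** *Let $S$ and $L$ be arbitrary. Let $C\in|L|$ be reduced, with conductor ideal $\mathcal A\subset\mathcal O_C$.*

*(i) $C\in\pi(X)$ if and only if $\delta(C)\ge\delta$.*

*(ii) If $\delta(C)=\delta$, then exactly one point $w=(Y,Z,C)$ of $X$ lies over $C$. The ideals of $Y$ and $Z$ in $\mathcal O_C$ are $\mathcal A$ and $\mathcal A^2$.*

*(iii) If $C\in\Sigma$, then $d\pi$ embeds the Zariski tangent space $T_wX$ in $H^0(C,\mathcal A\otimes L)$.*

*(iv) The set $U$ is open, and $\pi^{-1}(U)\to U$ is a closed immersion with image $\Sigma$.*

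Göttsche used ampleness to keep the curves being counted away from the boundary of $W$. Theorem B says exactly which reduced curves contain a scheme from $W$, boundary included, so ampleness is no longer needed.

Several ingredients have earlier sources. The length count in Lemma 1 is of a kind standard in the Northcott–Rees theory of reductions. Lemma 2 is a form of the classical fact that a plane curve singularity with delta invariant $e$ deforms to $e$ nodes. The idea of controlling deformations of a normalization by its conductor appears in [dJvS]. Lemma 5 is known from [G] and [T]. Lemma 6, and the way we use it, go back to Zariski [Z] and Arbarello–Cornalba, and a version appears in Tyomkin's appendix. All the lemmas are proved here.

## 2. Preliminaries

**Adjunction.** Let $C\in|L|$ be reduced. Its conductor $\mathcal A$ is the largest ideal of $n_*\mathcal O_{\tilde C}$ contained in $\mathcal O_C$. Write $\mathcal A=n_*\mathcal O_{\tilde C}(-\Delta)$. We use the classical adjunction formula [Se, Ch. IV]:
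$$\ell(\mathcal O_C/\mathcal A)=\delta(C),\qquad\deg\Delta=2\delta(C),\qquad n^*L(-\Delta)\cong\mathcal O_{\tilde C}(K_{\tilde C}-n^*K).\tag{2}$$
Its local form says that, for a local equation $f(x,y)$ of $C$, the form $dx/f_y=-dy/f_x$ has divisor $-\Delta$ on $\tilde C$. Thus, if $s$ is a local coordinate on $\tilde C$ and $n(s)=(x(s),y(s))$, then on $\tilde C$
$$(f_x,f_y)=c\cdot(-y',x'),\quad\text{where }c\text{ is a local equation of }\Delta.\tag{3}$$
Let $R$ be the zero divisor of $dn$. By (3), $f_x$ and $f_y$ generate the ideal $\mathcal O_{\tilde C}(-\Delta-R)$.

**The variety $W$.** The ideals of the universal subschemes of $S\times W$ satisfy
$$I_Y^2\subset I_Z\subset I_Y.\tag{4}$$
Indeed, (4) holds over the dense open set where $Y$ is reduced. The sheaves $\mathcal O_Y$ and $\mathcal O_Z$ are flat over the integral variety $W$, so a local section of either that vanishes over this open set is zero. The inclusions (4) persist under base change. In particular they hold for points of $W$ and for its first-order deformations $\operatorname{Spec}\mathbb C[\epsilon]\to W$, where $\epsilon^2=0$.

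**The scheme $X$.** Let $L^{[3\delta]}$ be the rank $3\delta$ vector bundle on $W$ with fibre $H^0(L|_Z)$. Then $X$ is the zero scheme of the tautological section of $L^{[3\delta]}\boxtimes\mathcal O(1)$ on $W\times|L|$. Since $\dim(W\times|L|)=2\delta+r$, Krull's theorem gives:
$$\text{every component of }X\text{ has dimension at least }r-\delta.\tag{5}$$

## 3. Proof of Theorem B

**Lemma 1.** *Let $(Y,Z)\in W$, and let $C$ be a reduced curve containing $Z$. Then $\delta(C)\ge\delta$. If equality holds, the ideals of $Y$ and $Z$ in $\mathcal O_C$ are $\mathcal A$ and $\mathcal A^2$.*

*Proof.* Let $B$ be the semilocal ring of $C$ at $Y\cup\operatorname{Sing}C$, let $\tilde B$ be its normalization, and let $I,J\subset B$ be the ideals of $Y,Z$. They have colengths $\delta$ and $3\delta$, and $I^2\subset J\subset I$ by (4).

The ring $\tilde B$ has finitely many maximal ideals, and its localizations at them are discrete valuation rings. So a general linear combination $a$ of generators of $I$ generates $I\tilde B$, and $a$ is not a zero divisor. Computing $\ell(\tilde B/aI)$ in two ways, and using $a\tilde B/aI\cong\tilde B/I$, we get $\ell(I/aI)=\ell(\tilde B/a\tilde B)$. Hence
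$$2\delta=\ell(I/J)\le\ell(I/I^2)\le\ell(I/aI)=\ell(\tilde B/I\tilde B)\le\ell(\tilde B/I)=\delta(C)+\delta.$$
So $\delta(C)\ge\delta$. If equality holds, then $J=I^2$ and $I=I\tilde B$. The latter gives $I\subset\mathcal A$. Both ideals have colength $\delta$ by (2), so they are equal. ∎

Say that a scheme $Z$ has *type $e$* if $(Y,Z)\in W_e$ for some $Y$. Equivalently, $Z$ is a limit, in the classical topology, of unions of $e$ disjoint double points $\operatorname{Spec}\mathcal O_S/\mathfrak m_p^2$.

**Lemma 2.** *A reduced curve $C$ with $\delta(C)\ge\delta$ contains a scheme of type $\delta$.*

*Proof.* A disjoint union of schemes of types $e$ and $e'$ has type $e+e'$. A scheme of type $e\ge\delta$ contains one of type $\delta$: discard $e-\delta$ of the double points and pass to a convergent subsequence. So it suffices to prove the following local statement.

*A reduced analytic curve germ $(C,p)\subset S$ with delta invariant $e$ contains a scheme of type $e$ supported at $p$.*

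For this it is enough to find a holomorphic family $f_t$, with $f_0$ an equation of $C$, and a sequence $t\to0$ along which $\{f_t=0\}$ contains a scheme of type $e$ with support tending to $p$. Indeed, $W_e$ is compact, and the vanishing of $f_t$ on $Z$ is a closed condition on $(t,Z)$.

*Step 1: the germ is immersed.* In suitable coordinates its branches are graphs $y=u_i(x)$ for $1\le i\le m$, and $e=\sum_{i<j}\operatorname{ord}_0(u_i-u_j)$. Put
$$f_t=\prod_i\bigl(y-u_i(x)-t_i\bigr).$$
For small distinct $t_i$, the $i$th and $j$th translated graphs meet in $\operatorname{ord}_0(u_i-u_j)$ distinct points near $p$. Choosing the $t_i$ one at a time, we can also ensure that no three graphs meet. Then $\{f_t=0\}$ has $e$ distinct singular points near $p$, and it contains the double point at each of them.

*Step 2: the general case.* Parametrize the branches as $s\mapsto(s^{m_i},y_i(s))$. Then $\tilde C$ is a disjoint union of $s$-discs, and $x\colon\tilde C\to\mathbb D$ is a finite map onto a small disc. The algebra $M=x_*\mathcal O_{\tilde C}$ is free over $\mathcal O_{\mathbb D}$ of rank $m=\sum m_i$.

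Let $v_t\in M$ be the function equal to $y_i(s)+ts$ on the $i$th disc. Let $f_t(x,y)\in\mathcal O_{\mathbb D}[y]$ be the characteristic polynomial of multiplication by $v_t$. Put $C_t=\{f_t=0\}$, so that $C_0=C$. The homomorphism
$$\mathcal O_{\mathbb D}[y]/(f_t)\longrightarrow M,\qquad y\mapsto v_t,$$
is a map of free modules of rank $m$, and its determinant $\theta_t(x)$ is holomorphic in $(x,t)$.

Whenever $\theta_t\not\equiv0$, this map is injective with torsion cokernel. Then $C_t$ is reduced with normalization $(x,v_t)\colon\tilde C\to C_t$. Moreover $\operatorname{ord}_{x_0}\theta_t$ is the length of the cokernel at $x_0$, which is the sum of the delta invariants of the points of $C_t$ over $x_0$.

In particular $\operatorname{ord}_0\theta_0=e$. By Rouché's theorem, for small $t$ the curve $C_t$ has singular points, tending to $p$ as $t\to0$, whose delta invariants add up to $e$. For small $t\ne0$ the curve $C_t$ is immersed, because $dx/ds\ne0$ where $s\ne0$, while $dv_t/ds=y_i'(0)+t\ne0$ where $s=0$. Step 1, applied at each of these singular points, gives the required scheme of type $e$ in $C_t$. ∎

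Lemmas 1 and 2 prove (i) and (ii). For (iii), let $f\in H^0(L)$ define $C$, and identify $T_C|L|=H^0(L)/\mathbb Cf$ with a subspace of $H^0(L|_C)$.

**Lemma 3.** *Let $C\in\Sigma$, and let $(Y',Z',f+\epsilon g)$ be a tangent vector to $X$ at the point over $C$. Then $g|_C$ is a section of $\mathcal A\otimes L$. If $g=0$, then $Y'$ and $Z'$ are the trivial deformations.*

*Proof.* Both assertions are local at a singular point of $C$. Choose coordinates and a trivialization of $L$ so that, in $\mathcal O=\mathbb C\{x,y\}$,
$$f=f_1\cdots f_m,\qquad f_i=y-u_i(x).$$
Put $F_i=f/f_i$. Let $I,J\subset\mathcal O$ be the ideals of $Y,Z$. By (ii), $I$ is the preimage of $\mathcal A$ and $J=I^2+(f)$.

On the $j$th branch, $F_i$ vanishes for $i\ne j$, and $F_j=f_y$ is an equation of $\Delta$ by (3). Hence
$$F_j\in I,\qquad I+(f_j)=(f_j,F_j),\qquad J+(f_j)=(f_j,F_j^2).$$
We shall use the following membership test:
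$$\text{if, for some }i,\text{ we have }h\in(f_j,F_j)\text{ for all }j\ne i,\text{ then }h\in(F_1,\dots,F_m).\tag{6}$$
To prove it, write $h\equiv a_jF_j\pmod{f_j}$. Then $h-\sum_{j\ne i}a_jF_j$ vanishes on every branch other than the $i$th, so it is a multiple of $F_i$. In particular, (6) shows that $I=(F_1,\dots,F_m)$.

Let $I',J'\subset\mathcal O[\epsilon]$ be the ideals of $Y',Z'$. Then $f+\epsilon g\in J'$, and $I'^2\subset J'\subset I'$ by (4). By flatness, $\epsilon h\in I'$ if and only if $h\in I$, and likewise for $J'$ and $J$. Choose lifts $F_i+\epsilon b_i\in I'$.

For every $j$,
$$\epsilon(g-f_jb_j)=(f+\epsilon g)-f_j(F_j+\epsilon b_j)\in I'.$$
So $g\in I+(f_j)$ for every $j$, and (6) gives $g\in I$. This is the first assertion.

Now let $g=0$, so that $f\in J'$. For $j\ne i$, the product $F_iF_j$ is a multiple of $f$, and $(F_i+\epsilon b_i)(F_j+\epsilon b_j)\in J'$. Therefore
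$$F_ib_j+F_jb_i\in J.$$
In the domain $\mathcal O/(f_j)$ this reads $F_jb_i\in(F_j^2)$. So $b_i\in(f_j,F_j)$ for all $j\ne i$, and (6) gives $b_i\in I$. Thus $I'$ contains every $F_i$, and so $I'=I[\epsilon]$. Then $J'\supset I^2+(f)=J$, and so $J'=J[\epsilon]$. ∎

*Proof of (iv).* The reduced curves form an open subset of $|L|$. Since $\pi$ is proper, (i) applied for all $\delta$ shows that the cogenus is upper semicontinuous on this subset. So $|L|^\delta$ is closed in the open set of reduced curves of cogenus at most $\delta$, and
$$X^\circ:=\pi^{-1}(|L|^\delta)$$
is open in $X$. By (ii), the closed map $X^\circ\to|L|^\delta$ is bijective, so it is a homeomorphism.

The ideals $(f)+(f_x,f_y)I_Y$ do not depend on the local coordinates or on the local equation. They define a closed subscheme of $S\times X^\circ$. Its fibre over $(Y,Z,C)$ is the subscheme of $C$ with ideal
$$(f_x,f_y)\mathcal A=n_*\mathcal O_{\tilde C}(-2\Delta-R),$$
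which has length $3\delta+\deg R$ by (2). The length of the fibres of a finite morphism is upper semicontinuous, so the condition $R=0$ is open on $X^\circ$. Hence $\Sigma$ is open in $|L|^\delta$, and $U$ is open in $|L|$.

Finally, $\pi^{-1}(U)\to U$ is proper and has image $\Sigma$ by (i). It is injective on points by (ii) and on tangent spaces by (iii). So it is a closed immersion. ∎

By (5) and the homeomorphism $X^\circ\to|L|^\delta$, we also obtain:
$$\text{every component of }|L|^\delta\text{ has dimension at least }r-\delta.\tag{7}$$

## 4. The Chern number

In this section $S$ and $L$ are still arbitrary. Following Göttsche, put
$$d_\delta(L)=\int_Wc_{2\delta}\bigl(L^{[3\delta]}\bigr).$$

**Lemma 4.** *Let $U_0\subset U$ be open. Suppose that $\pi^{-1}(U_0)$ is reduced of pure dimension $r-\delta$ (or empty), and that $\dim(\pi(X)\setminus U_0)<r-\delta$. Then $\deg(\Sigma\cap U_0)=d_\delta(L)$.*

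*Proof.* The second hypothesis implies $r\ge\delta$. By Theorem B(iv), $\pi$ maps $\pi^{-1}(U_0)$ isomorphically onto $\Sigma\cap U_0$. A general $\delta$-plane $\mathbb P\subset|L|$ misses $\pi(X)\setminus U_0$ and meets $\Sigma\cap U_0$ transversally.

So on the $3\delta$-dimensional variety $W\times\mathbb P$, the zero scheme of the tautological section of $L^{[3\delta]}\boxtimes\mathcal O(1)$ consists of $\deg(\Sigma\cap U_0)$ reduced points. At each of them the $3\delta$ components of the section generate the maximal ideal. Hence $W\times\mathbb P$ is smooth there, and the zero is transversal. The number of zeros is therefore the top Chern number [F, Prop. 14.1]. With $h=c_1(\mathcal O(1))$, this number is
$$\int_{W\times\mathbb P}\sum_ic_i\bigl(L^{[3\delta]}\bigr)h^{3\delta-i}=d_\delta(L).\qquad∎$$

**Lemma 5.** *For every line bundle $L$, we have $d_\delta(L)=G_\delta(S,L)$.*

*Proof.* Let $H$ be very ample, and put $L_k=L\otimes H^k$. Three general sections of $H$ have no common zero, so they give exact Koszul complexes of vector bundles
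$$0\to L_k\to L_{k+1}^{\oplus3}\to L_{k+2}^{\oplus3}\to L_{k+3}\to0.$$
These stay exact when pulled back to the universal $Z$ and pushed forward along the finite map to $W$. So the function $k\mapsto\operatorname{ch}(L_k^{[3\delta]})\in H^*(W,\mathbb Q)$ has vanishing third difference, and is a polynomial. Chern classes are polynomials in the components of the Chern character. Hence $d_\delta(L_k)$ is a polynomial in $k\in\mathbb Z$. So is $G_\delta(S,L_k)$, and it suffices to compare the two for $k\gg0$.

For $k\gg0$, Serre's theorem on $S\times W\to W$ shows that, for all $(Y,Z)\in W$, the map $H^0(L_k)\to H^0(L_k|_Z)$ is onto and $I_Z\otimes L_k$ is globally generated. Form $X$, $U$ and $\Sigma$ for $L_k$. Then $X$ is a projective bundle over $W$, so it is integral of dimension $\dim|L_k|-\delta$.

Suppose $Y$ is reduced. A general section of the globally generated sheaf $I_Y^2\otimes L_k$ has a nondegenerate quadratic term at each point of $Y$. By Bertini's theorem it defines a curve that is smooth elsewhere. So $|L_k|^\delta_+$, which lies in $\Sigma=\pi(X)\cap U$, is dense in the irreducible set $\pi(X)$. Thus Lemma 4 applies with $U_0=U$, and together with (1) it gives
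$$d_\delta(L_k)=\deg\Sigma=\deg|L_k|^\delta_+=G_\delta(S,L_k).\qquad∎$$

## 5. Proof of Theorem A

For a reduced curve $C\in|L|$, put $N=n^*L(-\Delta)$, so that $n_*N=\mathcal A\otimes L$.

**Lemma 6.** *Let $T\subset|L|$ be an irreducible locally closed set of reduced curves. For general $C\in T$, we have $\dim T\le h^0(\tilde C,N(-R))$.*

*Proof.* We may assume $T$ is smooth. Let $\tilde{\mathcal C}$ be the normalization of the total space of the family of curves over $T$. Its singular locus has codimension at least $2$, so it does not dominate $T$. By generic smoothness we may shrink $T$ so that $\tilde{\mathcal C}\to T$ is smooth. Each fibre maps finitely to the corresponding curve, and isomorphically over that curve's smooth locus. So the fibres are the normalizations.

Represent a tangent vector to $T$ at $C$ by an analytic arc $f_t=f+tg+\cdots$ in $T$. Near any point of $\tilde C$, the normalization maps along the arc have the form $s\mapsto(x(s,t),y(s,t))$, holomorphic in $(s,t)$. Differentiating $f_t(x(s,t),y(s,t))=0$ at $t=0$ gives
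$$n^*g=-f_x\,\partial_tx-f_y\,\partial_ty .$$
By (3), $n^*g$ vanishes on $\Delta+R$. Since $n^*g=0$ only for $g\in\mathbb Cf$, the map $g\mapsto n^*g$ embeds the tangent space to $T$ at $C$ in $H^0(N(-R))$. ∎

Now let $S$ and $V$ be as in Theorem A, and let $C\in|L|^\delta\setminus V$. Let $C_i$ be a component of $C$, and let $g_i$ be the genus of $\tilde C_i$. By (2),
$$\deg N|_{\tilde C_i}=2g_i-2-K\cdot C_i .$$
By the hypotheses on $V$, this degree is at least $2g_i-1$, and it is at least $2g_i$ if $C_i$ is not immersed. Consequently
$$H^1(N)=0,\quad\text{and no point of }R\text{ is a base point of }N.\tag{8}$$
Since $S$ is rational, $H^1(\mathcal O_S)=0$, and so $h^0(L|_C)=r$. The subsheaf $n_*N\subset L|_C$ has colength $\delta$ and vanishing $H^1$. Therefore
$$h^0(N)=r-\delta.\tag{9}$$

*Codimension, density and openness.* Let $T$ be a component of $|L|^\delta\setminus V$, and let $C\in T$ be general. By (7), Lemma 6 and (9),
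$$r-\delta\le\dim T\le h^0(N(-R))\le h^0(N)=r-\delta .$$
So $T$ has codimension $\delta$, and every section of $N$ vanishes on $R$. By (8), $R=0$, that is, $C$ is immersed. Thus the closure of $|L|^\delta\setminus V$ has pure codimension $\delta$, and its immersed locus is dense. That locus is the intersection of the closure with $U$, so it is open by Theorem B(iv).

*Smoothness.* Put $U_0=U\setminus V$, and let $w\in\pi^{-1}(U_0)$. By (5), Theorem B(iii) and (9),
$$r-\delta\le\dim_wX\le\dim T_wX\le h^0(N)=r-\delta .$$
So $\pi^{-1}(U_0)$ is smooth of pure dimension $r-\delta$. By Theorem B(iv) it is isomorphic to $\Sigma\setminus V$, which is therefore smooth.

*Degree.* Assume $\operatorname{codim}V>\delta$. By (7), no component of $|L|^\delta$ lies in $V$. So $|L|^\delta$ has pure codimension $\delta$, and $\Sigma\setminus V$ is open and dense in it. Next,
$$\pi(X)\setminus U_0\ \subset\ V\ \cup\ \bigl(|L|^\delta\setminus\Sigma\bigr)\ \cup\ \bigcup_{e>\delta}\bigl(|L|^e\setminus V\bigr).$$
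The last union is finite, because an upper semicontinuous function on a Noetherian space is bounded. The three conditions on $V$ do not involve $\delta$, so by the codimension statement already proved, each nonempty $|L|^e\setminus V$ has codimension $e$. Hence every set on the right has dimension less than $r-\delta$. Lemmas 4 and 5 now give
$$\deg|L|^\delta=\deg(\Sigma\setminus V)=d_\delta(L)=G_\delta(S,L).$$
This completes the proof of Theorem A. ∎

**Remark.** For $S=\mathbb P^2$ and $L=\mathcal O(d)$ with $d\ge2$, one may take $V$ to be the locus of nonreduced curves, which has codimension $2d-1$. Nodal curves are dense in $|L|^\delta$ by Zariski's theorem [Z]. So Theorem A gives Göttsche's bound: $\deg|L|^\delta_+=G_\delta(\mathbb P^2,L)$ for $d\ge\delta/2+1$. For other rational surfaces, density of the nodal curves is the subject of a separate criterion [KS, Prop. 2], which is not part of Theorem A and is not used here.
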